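\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ddef}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{fact}[equation]{Fact}

\newcommand{\HH}{\mathcal H}
\newcommand{\HA}{\mathcal A}
\newcommand{\Sch}{\mathcal S}
\newcommand{\sym}[1]{\mathfrak S_{#1}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\tcol}{\hat{\mathfrak t}_\lambda}
\newcommand{\yh}{\hat y_\lambda}
\newcommand{\tS}{\mathtt S}
\newcommand{\tT}{\mathtt T}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\SST}{\mathfrak T_\circ(\lambda,\mu)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\col}{col}

\title{A short proof of the semistandard basis theorem\\
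for $(Q,q)$--Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Dipper, James and Mathas that
the $(Q,q)$--Weyl modules have semistandard bases over every commutative ring.
We project each weight space injectively into the Hecke algebra of type
$\bf A$ and apply a Garnir relation there.
\end{abstract}

\section{Introduction}

Dipper, James and Mathas \cite{DJM1} attached to the Hecke algebra $\HH$ of
type $\bf B$ an endomorphism ring $\Sch=\End_\HH(\bigoplus_\mu M^\mu)$, the
$(Q,q)$--Schur algebra, and to each bipartition $\lambda$ a Weyl module
$W^\lambda=\Sch z_\lambda$. Their main theorem gives a basis of $W^\lambda$
indexed by semistandard bitableaux. It extends the theorem of Dipper and James
on $q$--Weyl modules \cite{DJ2}.

The difficulty is to show that the proposed basis spans, because $W^\lambda$ is
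defined by means of all homomorphisms $M^\lambda\to M^\mu$. In \cite{DJM1}
these homomorphisms are determined by repeated use of the Mackey theorem. The
rank of $W^\lambda$ is then found from the classical basis theorem for general
linear groups and generic semisimplicity, and the result is specialized to
arbitrary rings. Quasi--heredity and cellular bases for such algebras were
established by Du and Scott \cite{DS} and in \cite{DJM2}; see \cite{SSW} for a
treatment by webs. Dai, Li and Liu \cite{DLL} obtain the basis of
$\Sch z_\lambda$ for all cyclotomic $q$--Schur algebras. Their proof of
spanning rests on the cellular basis theorem of \cite{DJM2}, and hence on the
Murphy bases of $\HH$ and of $M^\mu$.

The proof below needs no basis of $\Sch$ or of $M^\mu$, no Murphy basis, no
basis theorem for Weyl modules of type $\bf A$, and no change of ring. Let $\pi$
be the projection of $\HH$ onto the Hecke algebra of the symmetric group. In
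section~3 we use the trace form of $\HH$ to show that $\pi$ is injective on each
weight space of $W^\lambda$. In section~4 a Garnir relation shows that a nonzero
vector in the image involves a tableau with increasing rows and columns. Neither
step asks what the homomorphisms $M^\lambda\to M^\mu$ are. A vector in
$W^\lambda$ is thus determined by its semistandard coefficients. In section~5 we
write down vectors whose semistandard coefficients form an invertible triangular
matrix, and check that they are the vectors of \cite{DJM1} up to a power of $q$.
The theorem follows in section~6.

Several of the ingredients are old, although we prove them here. Applying $\pi$
corresponds to the reduction modulo $M^\mu_-$ by which linear independence is
proved in \cite{DJM1}. Lemmas~\ref{support} and~\ref{stable} are versions of
results of Dipper and James \cite[\S3]{DJ3}, generalized by Du and Rui
\cite{DR}. Applying a Garnir relation to an extremal tableau is a classical
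method; see \cite{CL} and \cite[\S13]{J}. Lemma~\ref{crossing} is a variant of
\cite[7.26]{DJ2}, with one integer in place of a partial order on matrices, and
the formula for the basis vectors in Lemma~\ref{vectors} occurs in \cite{DLL}.
What we add is the observation that $\pi$ is injective for a reason independent
of any basis, so that the classical method proves spanning directly.

\section{The Hecke algebra of type $B$}

Let $W_r$ be the group of signed permutations of $\{\pm1,\dots,\pm r\}$, acting
on the right, with Coxeter generators $s_0=(1,-1)$ and
$s_i=(i,i+1)(-i,-i-1)$ for $1\le i<r$. A {\bf parabolic subgroup} is a subgroup
generated by some of the $s_i$. We need $\sym r=\langle s_i\mid i>0\rangle$
and, for $0\le k\le r$,
\[
W_k=\langle s_i\mid i<k\rangle,\qquad
\tilde G_k=\langle s_i\mid i\ne k\rangle,\qquad
G_k=\tilde G_k\cap\sym r\cong\sym k\times\sym{r-k}.
\]

Fix a commutative ring $R$ and units $q,Q\in R$. The Hecke algebra $\HH$ has an
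$R$--basis $\{T_x\mid x\in W_r\}$, with $T_xT_y=T_{xy}$ when
$\ell(xy)=\ell(x)+\ell(y)$. The generators $T_i=T_{s_i}$ satisfy
$(T_0+1)(T_0-Q)=0$ and $(T_i+1)(T_i-q)=0$ for $i>0$. An element of $\HH$ is
{\bf supported} on a subset of $W_r$ if it is a linear combination of the
corresponding $T_x$. The elements supported on a parabolic subgroup $P$ form a
subalgebra $\HH(P)$. We put $\HA=\HH(\sym r)$.

For $1\le i\le j\le r$ let $T_{i,j}=T_iT_{i+1}\cdots T_{j-1}$ and
$T_{j,i}=T_{j-1}\cdots T_{i+1}T_i$. Put $J_i=T_{i,1}T_0T_{1,i}=T_{(i,-i)}$ and
\[
u_k^+=\prod_{i=1}^k(q^{i-1}+J_i),\qquad u_k^-=\prod_{i=1}^k(Qq^{i-1}-J_i).
\]
We take three standard facts for granted.

\begin{fact}[{\cite[\S2.1]{GP}}]\label{cosets}
Let $P$ and $P'$ be parabolic subgroups. Each double coset contains a unique
shortest element $d$, and $\HH(P)T_d\HH(P')$ consists of all elements supported
on $PdP'$. If $d$ is shortest in $Pd$ then $\ell(xd)=\ell(x)+\ell(d)$ for
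$x\in P$, and likewise for left cosets.
\end{fact}

\begin{fact}[{\cite[8.1.1]{GP}}]\label{trace}
The coefficient of the identity in $T_xT_y$ is a unit if $xy=1$, and is zero
otherwise.
\end{fact}

\begin{fact}[{\cite[\S3]{DJ3}}]\label{central}
The $J_i$ commute with one another, and $u_k^\pm$ commutes with
$\HH(\tilde G_k)$.
\end{fact}

In particular, for $k>0$ the factors $1+T_0$ of $u_k^+$ and $Q-T_0$ of $u_k^-$
may be written on either side, and $u_k^-T_0=-u_k^-$.

Let $\Lambda_2(n,r)$ be the set of pairs $\mu=(\mu^{(1)},\mu^{(2)})$ of
compositions which have total size $r$ and $n$ parts in all, zero parts being
allowed. Let $\ft^\mu$ be the numbering of the nodes of the diagram $[\mu]$ by
$1,\dots,r$ along successive rows, beginning with the first component. Let
$\sym\mu\le\sym r$ be its row stabilizer. With $b=|\mu^{(1)}|$, put
\[
x_\mu=\sum_{x\in\sym\mu}T_x,\qquad m_\mu=u_b^+x_\mu=x_\mu u_b^+,\qquad
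M^\mu=m_\mu\HH,\qquad N^\mu=x_\mu\HA .
\]
For a parabolic subgroup $P$ of $\sym r$, put
$y_P=\sum_{x\in P}(-q)^{-\ell(x)}T_x$.

Throughout, $\lambda,\mu\in\Lambda_2(n,r)$, both components of $\lambda$ are
partitions, and
\[
a=|\lambda^{(1)}|,\qquad a'=r-a,\qquad b=|\mu^{(1)}|.
\]
Let $\tcol$ be the numbering of $[\lambda]$ down successive columns, beginning
with the \emph{second} component. Let $C\le G_{a'}$ be its column stabilizer,
and put $\yh=y_C$. We reserve the letter $w$ for the element of $\sym r$ with
$\ft^\lambda w=\tcol$. Thus $iw>a'$ for $1\le i\le a$.

\begin{ddef}
The {\bf $(Q,q)$--Schur algebra} is
$\Sch=\End_\HH\bigl(\bigoplus_{\mu\in\Lambda_2(n,r)}M^\mu\bigr)$, and the
{\bf $(Q,q)$--Weyl module} is $W^\lambda=\Sch z_\lambda$, where
\[
z_\lambda=m_\lambda T_wu_{a'}^-\yh=u_a^+\,x_\lambda T_w\yh\,u_{a'}^-
\in M^\lambda .
\]
\end{ddef}

In \cite{DJM1} the element $T_w$ is written as
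$h_{a,r-a}T_{\hat\pi_\lambda}$. Since $\Sch$ contains the projections onto the
summands $M^\mu$, the module $W^\lambda$ is the direct sum of its
{\bf weight spaces}
\begin{equation}\label{weight}
W^\lambda\cap M^\mu=\{\varphi(z_\lambda)\mid
\varphi\in\Hom_\HH(M^\lambda,M^\mu)\}.
\end{equation}

\section{The projection onto $\HH(\sym r)$}

Let $\pi:\HH\to\HA$ be the $R$--linear map which fixes $T_x$ for $x\in\sym r$
and kills all other $T_x$. By Fact~\ref{cosets}, $\pi$ is a homomorphism of
$\HA$--bimodules. In particular $\pi(M^\mu)\subseteq N^\mu$.

\begin{lemma}\label{support}
Let $0\le j,k\le r$. Every element of $u_j^+\HH u_k^-$ is supported on
\[
\{x\in W_r\mid |ix|>k\text{ for }1\le i\le j\}.
\]
In particular, $u_j^+\HH u_k^-=0$ if $j+k>r$.
\end{lemma}

\begin{proof}
The displayed set is a union of double cosets $W_jdW_k$. By Facts~\ref{cosets}
and~\ref{central}, it is enough to show that $u_j^+T_du_k^-=0$ when $d$ is the
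shortest element of a double coset outside this set. For such a $d$ we have
$j,k\ge1$, and minimality gives
\[
0<1d<\dots<jd\qquad\text{and}\qquad 0<1d^{-1}<\dots<kd^{-1}.
\]
Hence $1d\le k$, and so $0<1d^{-1}\le(1d)d^{-1}=1$. Thus $d$ fixes $1$, and
$T_0T_d=T_{s_0d}=T_{ds_0}=T_dT_0$. Therefore $(1+T_0)T_d(Q-T_0)=0$.
\end{proof}

\begin{lemma}\label{stable}
We have $z_\lambda\HH=z_\lambda\HA$.
\end{lemma}

\begin{proof}
We must show that $z_\lambda\HA T_0\subseteq z_\lambda\HA$. The algebra $\HA$ is
spanned by the products $T_{j,1}T_x$ with $x\in\langle s_2,\dots,s_{r-1}\rangle$,
and these $T_x$ commute with $T_0$. So it suffices to consider
$z_\lambda T_{j,1}T_0$. Write $z_\lambda=pu_{a'}^-$ with $p\in u_a^+\HH$.

If $j\le a'$ then
$z_\lambda T_{j,1}T_0=pT_{j,1}u_{a'}^-T_0=-z_\lambda T_{j,1}$.
If $j>a'$ then $T_{j,a'+1}$ commutes with $u_{a'}^-$, and
\begin{align*}
z_\lambda T_{j,1}T_0T_{1,a'+1}&=pT_{j,a'+1}u_{a'}^-J_{a'+1}\\
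&=pT_{j,a'+1}\bigl(Qq^{a'}u_{a'}^--u_{a'+1}^-\bigr)
=Qq^{a'}z_\lambda T_{j,a'+1},
\end{align*}
because $u_a^+\HH u_{a'+1}^-=0$. As $T_{1,a'+1}$ is invertible in $\HA$, we are
done.
\end{proof}

\begin{cor}\label{injective}
The map $\pi$ is injective on $W^\lambda\cap M^\mu$.
\end{cor}

\begin{proof}
Suppose that $z=\varphi(z_\lambda)$ and $\pi(z)=0$. Applying $\varphi$ to
Lemma~\ref{stable} gives $z\HH=z\HA$, so $\pi(z\HH)=\pi(z)\HA=0$. Hence the
coefficient of the identity in $zT_x$ is zero for every $x\in W_r$. By
Fact~\ref{trace}, $z=0$.
\end{proof}

The next lemma will give the images of the basis vectors.

\begin{lemma}\label{product}
We have $\pi(u_k^+)=q^{\binom k2}$ and $\pi(u_k^-)=Q^kq^{\binom k2}$. Moreover,
\[
\pi(hT_wu_{a'}^-)=\pi(u_{a'}^-)\,\pi(h)T_w\qquad\text{for }h\in\HA\,\HH(W_a).
\]
\end{lemma}

\begin{proof}
The element $u_{k-1}^\pm J_k$ is supported on $W_{k-1}(k,-k)$, which does not
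meet $\sym r$. The first assertion follows by induction on $k$.

For the second we may take $h=T_x$ with $x\in W_a$, and the case $x\in\sym r$ is
clear. Otherwise $T_xT_w$ is supported on $W_aw\setminus\sym r$. Each $y$ in
this set satisfies $iy<-a'$ for some $i$ with $1\le i\le a$, so $yW_{a'}$ does
not meet $\sym r$. Hence both sides are zero.
\end{proof}

\section{The $\HH(\sym r)$--module $N^\mu$}

Give row $j$ of the first component of a diagram the label $j$, and row $j$ of
the second component the label $n+j$. Let $\bi^\mu$ be the weakly increasing word
whose $p$th letter is the label of the row of $\ft^\mu$ containing $p$. A
{\bf word of type $\mu$} is a rearrangement $\bi=(i_1,\dots,i_r)$ of $\bi^\mu$.
The group $\sym r$ permutes places, by $(\bi x)_{px}=i_p$. The coset sums
\[
e_\bi=\sum\{T_x\mid x\in\sym r,\ \bi^\mu x=\bi\}
\]
form a basis of $N^\mu$, and the multiplication rule in $\HA$ gives the familiar
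formula \cite[3.2]{DJ1}
\begin{equation}\label{action}
e_\bi T_k=\begin{cases}
e_{\bi s_k}&\text{if }i_k<i_{k+1},\\
qe_\bi&\text{if }i_k=i_{k+1},\\
qe_{\bi s_k}+(q-1)e_\bi&\text{if }i_k>i_{k+1}.
\end{cases}
\end{equation}
We write $m[\bi]$ for the coefficient of $e_\bi$ in $m\in N^\mu$.

Let $P$ be a parabolic subgroup of $\sym r$, and let $\bj$ be obtained by sorting
$\bi$ into weakly increasing order on each orbit of $P$. The first case of
\eqref{action} shows that
\begin{equation}\label{sort}
e_\bi=e_\bj T_x,\quad\text{where $x$ is the shortest element of $P$ with
$\bj x=\bi$.}
\end{equation}
Call a word {\bf $P$--strict} if it increases strictly on each orbit of $P$.

\begin{lemma}\label{alternate}
For $m\in N^\mu$ we have
\[
my_P=\sum_{\bj\ P\text{--strict}}
\Bigl(\sum_{x\in P}\sgn(x)\,m[\bj x]\Bigr)
\sum_{y\in P}(-q)^{-\ell(y)}e_{\bj y}.
\]
In particular, $(my_P)[\bj]=\sum_{x\in P}\sgn(x)\,m[\bj x]$ if $\bj$ is
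$P$--strict.
\end{lemma}

\begin{proof}
We may take $m=e_\bi=e_\bj T_x$ as in \eqref{sort}. For $s_k\in P$ we have
$y_P\in(T_k-q)\HA$, so $T_ky_P=-y_P$ and $e_\bi y_P=\sgn(x)e_\bj y_P$. If $\bj$
is not $P$--strict then $e_\bj(T_k-q)=0$ for some $s_k\in P$, so $e_\bj y_P=0$.
Otherwise $e_\bj T_y=e_{\bj y}$ for all $y\in P$.
\end{proof}

\begin{ddef}
A {\bf $\lambda$--bitableau of type $\mu$} is a filling $\tS$ of $[\lambda]$ with
the letters of $\bi^\mu$. It is {\bf increasing} if its rows increase weakly and
its columns increase strictly. It is {\bf semistandard} if, in addition, every
entry of its second component exceeds $n$. The set of semistandard
$\lambda$--bitableaux of type $\mu$ is written $\SST$.

Number the columns of $[\lambda]$ consecutively in the order in which $\tcol$
fills them, and let $\col(\gamma)$ be the number of the column containing the
node $\gamma$. The {\bf degree} of $\tS$ is
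\[
\deg\tS=\sum_{\gamma\in[\lambda]}\col(\gamma)\,\tS(\gamma).
\]
\end{ddef}

Permuting entries within columns preserves the degree. Exchanging two unequal
entries, so that the larger moves to an earlier column, lowers it.

Given a numbering $\ft$ of $[\lambda]$, let $e(\tS,\ft)=e_\bi$, where $i_p$ is
the entry of $\tS$ at the node numbered $p$. We identify $\tS$ with the word
obtained in this way from $\tcol$. This defines $e_\tS$, $m[\tS]$ and $\tS x$.

\begin{lemma}\label{crossing}
For some integer $k$, the element $e(\tS,\ft^\lambda)T_w-q^ke_\tS$ is a linear
combination of elements $e_{\tS'}$ with $\deg\tS'<\deg\tS$.
\end{lemma}

\begin{proof}
Pass from $\ft^\lambda$ to $\tcol$ along a reduced expression for $w$. Consider
one step $\ft\to\ft s_p$, and let $\gamma$ and $\delta$ be the nodes numbered $p$
and $p+1$ in $\ft$. By \eqref{action}, for any $\tS$,
\[
e(\tS,\ft)T_p=q^\epsilon e(\tS,\ft s_p)+
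\begin{cases}(q-1)e(\tS',\ft s_p)&\text{if }\tS(\gamma)>\tS(\delta),\\
0&\text{otherwise,}\end{cases}
\]
where $\epsilon\in\{0,1\}$ and $\tS'$ is $\tS$ with the entries at $\gamma$ and
$\delta$ exchanged. A reduced expression reverses the order of two nodes at most
once, so $\gamma$ precedes $\delta$ in $\ft^\lambda$ and follows it in $\tcol$.
These two numberings order each column in the same way, so
$\col(\gamma)>\col(\delta)$. Thus $\deg\tS'<\deg\tS$ whenever the second term is
present. The lemma follows on composing the steps.
\end{proof}

For $\tT\in\SST$ put
\[
D_\tT=\sum_{\tS\sim\tT}e(\tS,\ft^\lambda),
\]
the sum being over the distinct bitableaux obtained by permuting entries within
the rows of $\tT$.

\begin{cor}\label{triangular}
Let $\tS,\tT\in\SST$ with $\deg\tS\ge\deg\tT$. Then $(D_\tT T_w\yh)[\tS]$ is a
power of $q$ if $\tS=\tT$, and is zero otherwise.
\end{cor}

\begin{proof}
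The rows of $\tT$ increase weakly, so every other bitableau in the sum $D_\tT$
has smaller degree. By Lemma~\ref{crossing}, $D_\tT T_w$ is $q^ke_\tT$ plus terms
of degree less than $\deg\tT$. By Lemma~\ref{alternate} the required coefficient
is $\sum_{x\in C}\sgn(x)(D_\tT T_w)[\tS x]$. Here $\deg\tS x=\deg\tS$, and
$\tS x=\tT$ only if $x=1$.
\end{proof}

We now come to the Garnir relation.

\begin{lemma}\label{garnir}
Let $\psi:N^\lambda\to N^\mu$ be a homomorphism of right $\HH(G_{a'})$--modules,
and suppose that $m=\psi(x_\lambda T_w\yh)$ is nonzero. Then $m[\tS]\ne0$ for
some increasing bitableau $\tS$.
\end{lemma}

\begin{proof}
Choose $\tS$ of maximal degree with $m[\tS]\ne0$. Since $m\in N^\mu\yh$,
Lemma~\ref{alternate} allows us to assume that the columns of $\tS$ increase
strictly. Suppose that the entry in row $t$ of some column, of length $l$,
exceeds its right--hand neighbour. Let $X$ be the set of numbers of $\tcol$ in
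rows $t,\dots,l$ of this column, and $Y$ the set of numbers in rows $1,\dots,t$
of the next column. Then $X\cup Y$ consists of $l+1$ consecutive integers, so
$P=\sym X\times\sym Y$ and $P'=\sym{X\cup Y}$ are parabolic subgroups, with
$P\le C$ and $P'\le G_{a'}$.

Write $\yh=hy_P$ with $h\in\HH(C)$, and let $m_0=\psi(x_\lambda T_wh)$. As $w$ is
shortest in $\sym\lambda w$, the element $x_\lambda T_w$ is the basis vector of
$N^\lambda$ belonging to the bitableau in which each node carries the label of
its row. Multiplication by $h$ only permutes entries within columns. So every
word occurring in $x_\lambda T_wh$ has at most $l$ different letters in the
places $X\cup Y$, and $x_\lambda T_why_{P'}=0$ by Lemma~\ref{alternate}. Hence
\[
m_0y_P=m\qquad\text{and}\qquad m_0y_{P'}=0.
\]

In $\tS$, every letter in the places $Y$ is smaller than every letter in the
places $X$. Sorting these $l+1$ letters therefore gives a $P'$--strict word
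$\bj$. In each coset $dP\subseteq P'$ choose the representative $d$ for which
$\bj d$ is $P$--strict. Using Lemma~\ref{alternate} for $P'$ and then for $P$, we
find
\[
0=(m_0y_{P'})[\bj]=\sum_d\sgn(d)\sum_{x\in P}\sgn(x)\,m_0[\bj dx]
=\sum_d\sgn(d)\,m[\bj d].
\]
Exactly one of the words $\bj d$ is $\tS$, namely the one with the $t$ smallest
of these letters in the places $Y$. All the others have larger degree, so their
coefficients in $m$ vanish. Thus $m[\tS]=0$, a contradiction.
\end{proof}

\begin{ex}
Let $\lambda=((2,1),-)$ and $\mu=((1^3),-)$, so that $w=s_2$. The $C$--strict
words are $123$, $132$ and $231$. They have degrees $9$, $8$ and $7$, and the
first two are semistandard. Their coefficients in $m=D_\tT T_w\yh$ are
$(q,\,q-1,\,-1)$ for $\tT=123$, and $(0,1,1)$ for $\tT=132$. The relation in the
last proof reads $m[123]-m[132]+m[231]=0$.
\end{ex}

\section{Vectors in the $(Q,q)$--Weyl module}

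Fix $\tT\in\SST$. The words occurring in $D_\tT$ form one $\sym\lambda$--orbit, so
\[
D_\tT=\sum_{x\in\sym\mu c\sym\lambda}T_x
\]
for some $c\in\sym r$, which we take to be shortest in its double coset.

\begin{lemma}\label{vectors}
The vector $z_\tT=D_\tT u_a^+T_wu_{a'}^-\yh$ lies in $W^\lambda\cap M^\mu$, and
\[
\pi(z_\tT)=\pi(u_a^+)\,\pi(u_{a'}^-)\,D_\tT T_w\yh .
\]
\end{lemma}

\begin{proof}
Let $\bi$ be a word occurring in $D_\tT$. It has $b$ letters which are at most
$n$. As $\tT$ is semistandard, they lie in the first $a$ places; in particular
$b\le a$. Sort the first $a$ letters to obtain $\bj$. Then
$e_\bi\in e_\bj\HH(G_a)$ by \eqref{sort}. Also $e_\bj\in x_\mu\HH(G_b)$, since
the letters at most $n$ now come first. By Fact~\ref{central},
\[
e_\bi u_a^+\in e_\bj u_a^+\HH\subseteq e_\bj u_b^+\HH=u_b^+e_\bj\HH
\subseteq M^\mu .
\]
Hence $D_\tT u_a^+\in M^\mu$. A double coset is a union of left cosets, so
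$D_\tT=gx_\lambda$ for some $g\in\HA$, and $gm_\lambda=D_\tT u_a^+$. Left
multiplication by $g$ is therefore a homomorphism $M^\lambda\to M^\mu$, and it
sends $z_\lambda$ to $z_\tT$. Lemma~\ref{product} gives the formula for
$\pi(z_\tT)$.
\end{proof}

The rest of this section serves only to identify $z_\tT$ with the vector
$v_{\lambda,\mu}(\tT)=\varphi^c_{\mu,\lambda}(z_\lambda)$ of \cite[\S6]{DJM1}.
We recall how $\varphi^c_{\mu,\lambda}:M^\lambda\to M^\mu$ is defined in
\cite[\S4]{DJM1}. Let $K=G_b\cap G_a$ and $\tilde K=\tilde G_b\cap\tilde G_a$,
and let $\mathcal V$ be the set of shortest representatives for
$\sym\lambda\backslash G_a/K$. There $c$ is factorized as $udv^{-1}$, with
$u\in G_b$, $v\in\mathcal V$ and $d$ shortest in $\tilde G_bc\tilde G_a$. The
last proof shows that $c\in G_bG_a$, so $d=1$. The definition then reads
\begin{equation}\label{original}
\varphi^c_{\mu,\lambda}(m_\lambda)
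=q^{\ell(v)}\sum_f q_f^{-1}\,\theta(m_\lambda T_{f^{-1}})\,T_f .
\end{equation}
Here $f$ runs over the shortest representatives for
$\tilde K\backslash\tilde G_a$, and $q_f$ is a monomial in $q$ and $Q$ which
equals $q^{\ell(f)}$ if $f\in\sym r$. The $\HH(\tilde K)$--linear map
$\theta:m_\lambda\HH(\tilde G_a)\to m_\mu\HH(\tilde G_b)$ kills
$m_\lambda T_{v'}$ for $v'\in\mathcal V\setminus\{v\}$, and
\[
\theta(m_\lambda T_v)=u_b^+\sum_{x\in Z}T_x,\qquad\text{where }
Z=\sym\mu u\,(K\cap v^{-1}\sym\lambda v)\subseteq G_b .
\]

\begin{lemma}\label{same}
We have $v_{\lambda,\mu}(\tT)=q^{\binom b2-\binom a2}z_\tT$.
\end{lemma}

\begin{proof}
Let $h=\varphi^c_{\mu,\lambda}(m_\lambda)$. The term of \eqref{original} indexed
by $f$ lies in $\HA\,\HH(W_b)T_f$. Since $b\le a$, it follows that
$h\in\HA\,\HH(W_a)$. If $f\notin\sym r$ then $W_bf$ does not meet $\sym r$,
because $f$ is its shortest element, so $\pi$ kills this term.

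The remaining $f$ are the shortest representatives for $K\backslash G_a$, and
each is shortest in $G_bf$. Write $f^{-1}=yv'$ with $y\in\sym\lambda$ and $v'$
shortest in $\sym\lambda f^{-1}$. The lengths add, so $v'\in\mathcal V$ and
$m_\lambda T_{f^{-1}}=q^{\ell(y)}m_\lambda T_{v'}$. Therefore
\[
\pi(h)=\pi(u_b^+)\sum_{f}\sum_{x\in Z}T_{xf},
\]
where $f$ now runs over those representatives which lie in $v^{-1}\sym\lambda$.
The products $xf$ are distinct, lie in $\sym\mu c\sym\lambda$, and include
$c=uv^{-1}$. On the other hand $\pi(h)\in N^\mu$, and $\pi(h)T_k=q\pi(h)$ for
$s_k\in\sym\lambda$. By \eqref{action}, the coefficients of $\pi(h)$ are thus
constant on $\sym\lambda$--orbits of words. Hence $\pi(h)=\pi(u_b^+)D_\tT$.

Since $v_{\lambda,\mu}(\tT)=hT_wu_{a'}^-\yh$, Lemmas~\ref{product}
and~\ref{vectors} show that the two vectors in the statement have the same image
under $\pi$. They are equal by Corollary~\ref{injective}.
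\end{proof}

\section{The semistandard basis theorem}

\begin{thm}[Dipper, James and Mathas]
Let $R$ be any commutative ring and let $Q$ and $q$ be units of $R$. Let
$\lambda\in\Lambda_2(n,r)$ be a bipartition. For every $\mu\in\Lambda_2(n,r)$,
each of the families
\[
\{z_\tT\mid\tT\in\SST\}\qquad\text{and}\qquad
\{v_{\lambda,\mu}(\tT)\mid\tT\in\SST\}
\]
is an $R$--basis of $W^\lambda\cap M^\mu$. Hence $W^\lambda$ is a free
$R$--module, and
$\{v_{\lambda,\mu}(\tT)\mid\mu\in\Lambda_2(n,r),\ \tT\in\SST\}$ is a basis of it.
\end{thm}

\begin{proof}
Consider the $R$--linear map
\[
\kappa:W^\lambda\cap M^\mu\longrightarrow R^{\SST},\qquad
z\longmapsto\bigl(\pi(z)[\tS]\bigr)_{\tS\in\SST}.
\]
Let $z=\varphi(z_\lambda)$ be nonzero, where
$\varphi\in\Hom_\HH(M^\lambda,M^\mu)$. Then $\pi(z)\ne0$ by
Corollary~\ref{injective}. Define $\psi:N^\lambda\to N^\mu$ by
\[
\psi(h)=\pi\bigl(\varphi(u_a^+hu_{a'}^-)\bigr).
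\]
This map is $\HH(G_{a'})$--linear by Fact~\ref{central}, and
$\psi(x_\lambda T_w\yh)=\pi(z)$. By Lemma~\ref{garnir}, $\pi(z)[\tS]\ne0$ for
some increasing $\tS$. Now $z\in u_b^+\HH u_{a'}^-$, and the letters of
$\bi^\mu$ which are at most $n$ occupy its first $b$ places. So
Lemma~\ref{support} shows that the first $a'$ letters of $\tS$ exceed $n$. These
are the entries of its second component, so $\tS$ is semistandard. Thus $\kappa$
is injective.

List $\SST$ in order of degree. By Lemmas~\ref{vectors} and~\ref{product} and
Corollary~\ref{triangular}, the square matrix with rows $\kappa(z_\tT)$ is
triangular with units on the diagonal. Its rows are therefore a basis of
$R^{\SST}$. As $\kappa$ is injective, the $z_\tT$ are a basis of
$W^\lambda\cap M^\mu$. The remaining assertions follow from Lemma~\ref{same} and
the decomposition of $W^\lambda$ into the weight spaces \eqref{weight}.
\end{proof}

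\end{document}
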